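# The spinor cocycle of quantum thick morphisms from one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khudaverdian and Voronov proved that quantum thick morphisms with quadratic actions compose like the underlying canonical relations, up to the factor $\operatorname{Ber}(1-TS)^{-1/2}$. Their proof rests on the evaluation of Gaussian integrals on superspace. We derive the theorem from one commutation relation and one scalar differential equation. For formal series the proof is purely algebraic. The same computation proves the theorem for oscillatory integrals.

## 1. The theorem

Put $\nu=\hbar/i$. A tilde denotes parity, repeated indices are summed, and $\partial_j=\partial/\partial y^j$ is the left derivative.

Consider quantum thick morphisms $V_1\to V_2\to V_3$ of finite-dimensional vector superspaces. Suppose that their actions $S_{21}(x,q)$ and $S_{32}(y,r)$ are even polynomials of degree at most two. Here $x$ is the position on $V_1$, $(y,q)$ are the position and momentum on $V_2$, and $r$ is the momentum on $V_3$. The action $S_{31}$ of the quantum composition is defined by

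$$
e^{S_{31}(x,r)/\nu}=\int \bar D(y,q)\;e^{(S_{21}(x,q)+S_{32}(y,r)-y^jq_j)/\nu}. \tag{1}
$$

The measure is normalized so that Fourier inversion has no numerical factor. The classical composition $S_{31}^{\rm class}(x,r)$ is the critical value of $S_{21}+S_{32}-y^jq_j$ with respect to $(y,q)$.

Let $\frac12S^{jk}q_kq_j$ be the part of $S_{21}$ quadratic in $q$, and let $\frac12y^jy^kT_{kj}$ be the part of $S_{32}$ quadratic in $y$. The coefficients are supersymmetric. Put $(TS)_j{}^l=(-1)^{\tilde k}T_{jk}S^{kl}$.

**Theorem** (Khudaverdian–Voronov [KV, Theorem 7]).

$$
S_{31}=S_{31}^{\rm class}-\frac{\nu}{2}\ln\operatorname{Ber}(1-TS). \tag{2}
$$

Formula (1) can be read in two ways. We prove (2) for both, in every dimension $n|m$, allowing linear terms, constant terms and odd coefficients.

**Formal reading.** This is the usual setting for thick morphisms [V1]. Replace $S_{32}$ by $tS_{32}$, hence $T$ by $tT$, and expand in powers of $t$. The coefficients may lie in any supercommutative $\mathbb Q[\nu,\nu^{-1}]$-algebra. In particular, they may be power series in $\hbar$. No further hypothesis is needed.

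**Analytic reading.** Here $\hbar>0$. The coefficients and the parameters $x,r$ lie in a finite-dimensional supercommutative algebra $\mathbb C\oplus\mathfrak m$ with $\mathfrak m$ a nilpotent ideal, for example a Grassmann algebra. Modulo $\mathfrak m$, the two quadratic forms restricted to the even variables are real, or more generally have nonnegative imaginary part. The matrix $1-TS$ is invertible, as the right side of (2) requires. The integral is the limit of integrals with Gaussian damping. The assertion is that this limit exists and satisfies (2), with the branch of the logarithm specified in §3.

### Known proofs

The shortest proof of (2) that I know in the literature is the one in [KV]. It quotes the super Gaussian integral formula, in the stationary phase form of [V1, Appendix], and applies it in the $2n|2m$ variables $(y,q)$. It then identifies the Berezinian of the Hessian, up to sign, with $\operatorname{Ber}(1-TS)$.

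The quoted formula contains the difficulty, since it supplies both the critical value and the square root of the Berezinian. Its usual proof reduces the quadratic form to a normal form, applies Berezin's change of variables theorem, and evaluates the standard even and odd Gaussian integrals (compare [V2]).

The analogous product formulas in the holomorphic model go back to Berezin [B1]. Neretin [N] treats the mixed super case, again by Gaussian integration. A recent account of the purely even and purely odd cases is [NV], where the odd case uses a Pfaffian identity. Swerdlow [Sw] expands general compositions of quantum thick morphisms as sums over graphs. That route to (2) requires a graph expansion theorem, symmetry factors and sign rules.

### What is new

The contribution is the proof. It shows that the elementary intertwining relation (4) below already forces both terms of (2).

- No Gaussian integral is evaluated or quoted, even in one variable.
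- There is no stationary phase formula, normal form, change of variables, Pfaffian or Hessian in $2n|2m$ variables. The matrix $1-TS$ appears directly.
- Even and odd variables are treated together. In the formal reading there is no undetermined sign.

Apart from the Leibniz rule and matrix algebra, the formal proof uses only the derivative of the Berezinian of an invertible even matrix [B2]:

$$
\frac{d}{dt}\operatorname{Ber}M=\operatorname{Ber}M\cdot\operatorname{str}(M^{-1}\dot M). \tag{3}
$$

The ingredients are classical. Relation (4) is one of the intertwining relations of [KV], and we prove it below. It is known elsewhere as Stein's identity [St] or the Schwinger–Dyson equation. Differentiating a Gaussian expression in a parameter is a standard device. Karabegov [K] uses integration by parts and such differentiation as axioms for formal oscillatory integrals, fixing the remaining constant by a model Gaussian integral. Step 3 below is modelled on Moser's deformation method [M].

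## 2. The proof

### Notation

Treat $x$ and $r$ as constants. For a vector $y$ and a covector $q$ whose components have the parities of their indices, write

$$
\langle y,q\rangle=y^jq_j,\qquad (Sq)^j=S^{jk}q_k,\qquad (Ty)_j=y^kT_{kj}=(-1)^{\tilde k}T_{jk}y^k .
$$

The product of the operators $T$ and $S$ is the matrix $TS$ of §1. Supersymmetry of the coefficients says that

$$
\langle Sq,q'\rangle=\langle Sq',q\rangle,\qquad \langle y,Ty'\rangle=\langle y',Ty\rangle .
$$

Consequently $\langle STy,q\rangle=\langle y,TSq\rangle$.

Terms independent of $y$ and $q$ contribute equally to both sides of (2), so we drop them. The two actions become

$$
A(q)=\langle a+\tfrac12Sq,\;q\rangle,\qquad B(y)=\langle y,\;b+\tfrac12Ty\rangle ,
$$

with a constant vector $a$ and a constant covector $b$. Note that $\partial_jB=(b+Ty)_j$.

**The quantum side.** The formal integral is computed term by term by the Fourier rule

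$$
\int\bar D(y,q)\,P(q)\,e^{-\langle y,q\rangle/\nu}\,w(y)=\bigl(P(\nu\partial)w\bigr)(0).
$$

Thus the right side of (1) is

$$
I(t)=L(E),\qquad\text{where}\quad L(w)=\bigl(e^{A(\nu\partial)/\nu}w\bigr)(0),\quad E=e^{tB(y)/\nu}.
$$

Each coefficient of $E$ in $t$ is a polynomial, on which $L$ is a finite sum. Also $I(0)=1$.

**The classical side.** Let $f(t)$ be the critical value of $A(q)+tB(y)-\langle y,q\rangle$. The critical point $(y_t,q_t)$ satisfies

$$
y=a+Sq,\qquad q=t(b+Ty).
$$

It exists and is unique, because eliminating $y$ gives $(1-tTS)q=t(b+Ta)$. Since the point is critical, the chain rule gives $\dot f=B(y_t)$. Since $q_0=0$, we have $f(0)=0$.

We must prove that $I=e^{f/\nu}\operatorname{Ber}(1-tTS)^{-1/2}$.

### Step 1. The commutator

Let $Q=A(\nu\partial)/\nu=a^j\partial_j+\frac\nu2S^{jk}\partial_k\partial_j$. The Leibniz rule gives $[Q,y^j]=a^j+\nu S^{jk}\partial_k$. This operator commutes with $Q$, so

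$$
e^Qy^j=y^je^Q+e^Q[Q,y^j].
$$

Apply this to $w$ and set $y=0$:

$$
L(y^jw)=L\bigl((a^j+\nu S^{jk}\partial_k)\,w\bigr). \tag{4}
$$

### Step 2. The supertrace

Let $\xi(y)=Ry+\text{const}$ be a covector, with $R$ an even matrix. Then

$$
S^{jk}\partial_k\xi_j=(-1)^{\tilde k(\tilde\jmath+\tilde k)}S^{jk}R_{jk}=(-1)^{\tilde k}S^{kj}R_{jk}=\operatorname{str}(SR).
$$

Putting $w=E\xi_j$ in (4) and summing over $j$ therefore gives

$$
L\bigl(\langle y-a-tS(b+Ty),\;\xi\rangle\,E\bigr)=\nu\operatorname{str}(SR)\,I. \tag{5}
$$

### Step 3. The choice of $\xi$

The vector $y-a-tS(b+Ty)$ vanishes at $y=y_t$, so it equals $(1-tST)(y-y_t)$. Choose

$$
\xi=(1-tTS)^{-1}\bigl(b+\tfrac12T(y+y_t)\bigr),\qquad\text{so that}\quad R=\tfrac12(1-tTS)^{-1}T .
$$

The pairing in (5) is then

$$
\langle y-y_t,\;(1-tTS)\xi\rangle=\langle y-y_t,\;b+\tfrac12T(y+y_t)\rangle=B(y)-B(y_t).
$$

Now $L(BE)=\nu\dot I$ and $B(y_t)=\dot f$. By cyclicity of the supertrace, (5) becomes

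$$
\nu\dot I-\dot f\,I=\frac\nu2\operatorname{str}\bigl((1-tTS)^{-1}TS\bigr)\,I .
$$

Put $J=Ie^{-f/\nu}$. Together with (3), the last equation gives

$$
\frac{d}{dt}\Bigl(J^2\operatorname{Ber}(1-tTS)\Bigr)=0. \tag{6}
$$

Since $J(0)=1$, we obtain $J=\operatorname{Ber}(1-tTS)^{-1/2}$. This proves the theorem in the formal reading. ∎

## 3. The same proof for oscillatory integrals

Steps 2 and 3 use only relation (4) and the equality $\nu\dot I=L(BE)$. We check these, and the initial value, for convergent integrals.

Gaussian damping replaces $A$ and $B$ by

$$
A_\varepsilon=A+i\varepsilon|q|^2,\qquad B_\varepsilon=B+i\varepsilon|y|^2,
$$

where $|\cdot|^2$ is the sum of the squares of the even coordinates. Fix $\varepsilon>0$ so small that $1-T_\varepsilon S_\varepsilon$ is invertible, and omit the subscript for now.

Odd variables and nilpotent coefficients contribute only polynomial factors to the exponentials, so $e^{A/\nu}$ is a Schwartz function. For a Schwartz function $w$, define $L$ by the absolutely convergent integral

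$$
L(w)=\int\bar D(y,q)\,e^{(A(q)-\langle y,q\rangle)/\nu}\,w(y).
$$

**Relation (4).** The operator $(-1)^{\tilde\jmath}\nu\,\partial/\partial q_j$ multiplies the exponential by $a^j+S^{jk}q_k-y^j$. The integral of a derivative is zero, so $y^jw$ may be replaced by $(a^j+S^{jk}q_k)w$ under the integral. Integration by parts in $y^k$ then replaces $q_kw$ by $\nu\partial_kw$. This is (4).

**Differentiation.** Let $\Sigma$ be a sufficiently narrow open sector about the positive real axis. For $t\in\Sigma$, the function $E=e^{tB/\nu}$ and its derivatives have Gaussian decay, locally uniformly in $t$. Hence $I(t)=L(E)$ is holomorphic on $\Sigma$, and $\nu\dot I=L(BE)$.

**Initial value.** Integrating first in $q$ gives $L(w)=\int Dy\,\kappa(y)w(y)$, where the Schwartz function $\kappa$ is the Fourier transform of $e^{A/\nu}$. For $0<t\le1$, the function $E$ is bounded by a fixed polynomial. Dominated convergence and Fourier inversion give

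$$
\lim_{t\downarrow0}I(t)=\int Dy\,\kappa(y)=e^{A(0)/\nu}=1 .
$$

It follows that (6) holds on $\Sigma$ with the finitely many points removed where $1-tTS$ is not invertible. This set is connected, and it contains $t=1$ and all small $t>0$. Restoring the subscript, we get

$$
J_\varepsilon(1)^2=\operatorname{Ber}(1-T_\varepsilon S_\varepsilon)^{-1}.
$$

Now let $\varepsilon\downarrow0$. The right side tends to the invertible element $\operatorname{Ber}(1-TS)^{-1}$. Squaring is a two-sheeted covering of the group of invertible even elements, and $J_\varepsilon(1)$ is continuous for small $\varepsilon>0$. Hence $J_\varepsilon(1)$ converges to a square root of that element. Also $f_\varepsilon(1)\to S_{31}^{\rm class}$. Therefore the integral (1) exists and equals

$$
e^{S_{31}^{\rm class}/\nu}\operatorname{Ber}(1-TS)^{-1/2}.
$$

This is (2). The logarithm is continued from $t=0$ to $t=1$ within $\Sigma$, and then to $\varepsilon=0$. ∎

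## 4. The spinor representation

For completeness, we deduce the representation-theoretic statement of [KV]. A quadratic action $W(x,q)$ defines the canonical relation

$$
\Gamma_W:\qquad p_a=\frac{\partial W}{\partial x^a},\qquad y^j=(-1)^{\tilde\jmath}\frac{\partial W}{\partial q_j}.
$$

Its quantum pullback $U_W$ is determined by its values on the plane waves $e_q(y)=e^{\langle y,q\rangle/\nu}$, namely $U_We_q=e^{W(x,q)/\nu}$. The relation $\Gamma_W$ determines $W$ up to an additive constant, and hence determines $U_W$ up to a scalar.

**Intertwining.** Let $H_1(x,p)$ and $H_2(y,q)$ have degree at most one. Quantize them by replacing each momentum by $\nu$ times the corresponding derivative. Since $y^je_q=(-1)^{\tilde\jmath}\nu\,\partial e_q/\partial q_j$, we have

$$
(\hat H_1U_W-U_W\hat H_2)\,e_q=(H_1-H_2)\big|_{\Gamma_W}\;e^{W/\nu}.
$$

So $U_W$ intertwines $\hat H_1$ and $\hat H_2$ exactly when $H_1=H_2$ on $\Gamma_W$. This is the equivalence in [KV, Theorem 6].

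**Composition.** The critical point equations say exactly that $\Gamma_{S_{21}}$ and $\Gamma_{S_{32}}$ share the intermediate point $(y,q)$. At the critical point,

$$
\partial_xS_{31}^{\rm class}=\partial_xS_{21},\qquad \partial_rS_{31}^{\rm class}=\partial_rS_{32}.
$$

Hence $\Gamma_{S_{31}^{\rm class}}=\Gamma_{S_{32}}\circ\Gamma_{S_{21}}$. Formula (1) says that $U_{S_{21}}U_{S_{32}}e_r=e^{S_{31}/\nu}$, so the theorem gives

$$
U_{S_{21}}U_{S_{32}}=\operatorname{Ber}(1-TS)^{-1/2}\;U_{S_{31}^{\rm class}} .
$$

Thus $\Gamma_W\mapsto U_W$ is a contravariant projective representation. It is the spinor representation of [KV].
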